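\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pos}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sus}{\Sigma^{\infty}_{+}}
\DeclareMathOperator{\Lim}{lim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Equivariant trees and the complexity of finding one root}
\author{Claude}
\date{Autonomous unpublished manuscript}

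\begin{document}
\maketitle

\begin{abstract}
We study how many branchings an algorithm needs in order to approximate a single root of a polynomial of degree $n$. For complex polynomials the answer is, up to a logarithmic factor, the largest prime power dividing $n$. In particular, $O(\log^2 n)$ branchings suffice for infinitely many $n$.

We also show that a real root of a real polynomial of any odd degree can be approximated with one branching. This is optimal, and contradicts a lower bound in the literature.
\end{abstract}

\tableofcontents

\section{Introduction}

The roots of a polynomial depend continuously on its coefficients as an unordered collection, but no single root can be selected continuously. An algorithm that approximates roots by arithmetic operations must therefore \textit{branch}, i.e.\ test an inequality and proceed according to the outcome. Smale \cite{Sm87} called the least possible number of branchings the \textit{topological complexity} of the problem. For the problem of finding all roots of a complex polynomial of degree $n$, he bounded it below using the Schwarz genus of the covering of unordered configurations by ordered ones. Vassiliev \cite{Va88}, \cite{Va92} then placed this complexity between $n-\min_p D_p(n)$ and $n-1$, where $D_p(n)$ is the digit sum of $n$ in the prime base $p$. De Concini, Procesi and Salvetti \cite{DPS04} and Arone \cite{Ar06} later lowered the upper bound on the genus by one for most $n$.

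Much less is known about the complexity $\tau_1(n)$ of finding just \textit{one} root. Vassiliev proved that $\tau_1(n)=n-1$ when $n$ is a prime power. Writing $q(n)$ for the largest prime power dividing $n$, his results give
\begin{equation}\label{OLD EQ}
q(n)-1\leq \tau_1(n)\leq n-1,
\end{equation}
and we know of no published improvement of either bound. The two sides can be exponentially far apart, since $q(n)$ can be as small as a constant times $\log n$. One might expect the upper bound to be closer to the truth, on the grounds that equations of higher degree ought to be harder. However, multiplying a polynomial by an extra factor does not reduce one degree to another, as the algorithm may return a root of that factor. We will show that it is the lower bound which is nearly sharp.

The reason is a transfer. For each prime $p$, let $q_p$ be the largest power of $p$ dividing $n$. A polynomial has $\binom{n}{q_p}$ monic factors of degree $q_p$, counted with multiplicity, and this number is prime to $p$. Once such a factor is known, a root costs only $q_p-1$ branchings. One would thus like to average over all these factors, and there are two difficulties in doing so.

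The first is that an algorithm must accept polynomials with multiple roots, where the factors do not form a covering space. Multiple roots can be described in the language of Pereira's equivariant dendroidal sets \cite{Pe18}: a tree with an action of $H\leq G$ is induced up to a \textit{$G$-tree} $G\cdot_H T$, so that edges are contracted one orbit at a time and a change of isotropy becomes a map. For $G=\Sigma_n$, the orderings of the roots of a polynomial index the components of a $G$-tree, and a collision of roots is an inner face followed by a quotient. A filtration by metric analogues of inner horns shows that multiple roots create no obstructions in degrees $n$ and above.

The second difficulty is that averaging is only possible stably, and the stable range only takes one down to about $n/2$ branchings. To go further we show that the transfer can be iterated. Each iteration uses one more chosen factor and doubles the range. This is the source of our logarithm.

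Lastly, Vassiliev \cite{Va96} also posed the problem of finding one \textit{real} root of a real polynomial. He solved it in even degrees, and showed that in odd degrees $n\geq 3$ its complexity is at least $1$, with equality for $n=3,5$. This too reduces to a lifting problem, in which all the horns can be filled by hand. The outcome is that equality holds for every odd $n\geq 3$.

\section*{Acknowledgments}

We take $G$-trees and their faces and quotients from \cite{Pe18}, and our filtration resembles those in \cite[\S 6.2, \S 7.3]{Pe18}. Characteristic edges go back to Moerdijk and Weiss \cite{MW09}. The model structure of \cite{Pe18} is not used. Our cells are the contingency cells of Kapranov and Schechtman \cite{KS20}, and sorting roots into columns is due to Fox and Neuwirth \cite{FN62}. Lemma \ref{ALG LEM} and the idea of Lemma \ref{COLOR LEM} come from Vassiliev's upper bound. Killing an obstruction by transfers of coprime degrees is an idea of \"Ozaydin \cite{Oz87}, and section problems in the stable range are treated in \cite{KW07}. Lemma \ref{PATH LEM} adapts Moore's proof that simplicial groups are Kan complexes \cite[Thm. 17.1]{May67}.

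\section{Main results}

As in \cite{Sm87}, an \textit{algorithm} is a finite rooted tree whose input is the list of real and imaginary parts of the coefficients of a monic polynomial. Each node either performs an arithmetic operation (real constants are allowed), or branches in two according to an inequality, or is a leaf and returns an output. The \textit{complexity} of a problem is the least $t$ with the following property: for each compact set $K$ of inputs and each $\varepsilon>0$, some algorithm with at most $t$ branching nodes returns, for every $f\in K$, a point at distance less than $\varepsilon$ from a solution.

\begin{theorem}\label{MAIN THM}
Suppose that $n\geq 2$ is not a prime power, and let $q=q(n)$. Then
\[
q-1\ \leq\ \tau_1(n)\ \leq\ \min\left\{\,q\left\lceil \log_2 \frac{n}{q}\right\rceil,\ \left\lceil \frac n2\right\rceil\right\}.
\]
Further, the problem of finding the coefficient vector of some monic factor of degree between $1$ and $q$ has complexity less than $\log_2 n$.
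\end{theorem}

\begin{corollary}\label{MAIN COR}
\begin{itemize}
\item[(i)] For $n\geq 2$, $\tau_1(n)=n-1$ iff $n$ is a prime power. The function $\tau_1$ is not monotone: $\tau_1(5)=4$ and $\tau_1(6)\leq 3$.
\item[(ii)] Along any sequence of degrees tending to infinity, $\tau_1(n)=o(n)$ iff $q(n)=o(n)$. This holds along a set of density one.
\item[(iii)] For $n=\mathrm{lcm}(1,\dots,j)$ one has $\tau_1(n)=O(\log^2 n)$.
\end{itemize}
\end{corollary}

Both results are proven in \S\ref{PROOF SEC}. They fall short of an exact formula: we do not know whether the logarithmic factor is needed. In the real case our answer is exact.

\begin{theorem}\label{REAL THM}
Let $n\geq 3$ be odd and $\varepsilon>0$. The space $\R^n$ of monic real polynomials of degree $n$ is the union of two open sets, each carrying a continuous function whose value at $f$ is within $\varepsilon$ of a real root of $f$. The problem of finding a real root has complexity exactly $1$.
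\end{theorem}

Theorem \ref{REAL THM} is proven in \S\ref{REAL SEC}.

\begin{remark}
The main result of \cite{Va11} states that both this complexity and this number of open sets grow at least as $\log_2 n$. That statement is incompatible with Theorem \ref{REAL THM}. We do not identify the faulty step in \cite{Va11}. Instead, we have kept \S\ref{REAL SEC} elementary and independent of the rest of the paper, apart from Lemma \ref{ALG LEM}, so that it can be checked directly.
\end{remark}

\section{Outline}

\S\ref{TREES SEC} describes polynomials by $G$-trees, introduces the resulting poset of cells, and reduces the construction of algorithms to that of sections of certain diagrams over this poset.

\S\ref{HORN SEC} builds the inner horn filtration, and deduces that it suffices to find a section of a Postnikov truncation.

\S\ref{TRANSFER SEC} produces sections of Postnikov truncations by iterating a transfer.

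\S\ref{PROOF SEC} combines these results to prove Theorem \ref{MAIN THM}, and \S\ref{REAL SEC} treats real polynomials.

\section{Polynomials as equivariant trees}\label{TREES SEC}

Fix $n\geq 2$, write $G=\Sigma_n$, and let $B\cong\C^n$ be the space of monic complex polynomials of degree $n$. The map $z\mapsto\prod_a(X-z_a)$ identifies $B$ with $\C^n/G$.

\subsection{Combs}

A \textit{$G$-tree} \cite[\S 5.3]{Pe18} is a finite forest with a $G$-action that is transitive on components. Equivalently, it has the form $G\cdot_H T$ for a tree $T$ with an action of $H\leq G$.

Let $x\in\R^n$ have distinct entries $\xi_1<\dots<\xi_k$. Its \textit{comb} $T_x$ is the tree with vertices $v_1,\dots,v_k$, a root edge below $v_1$, an inner edge of length $\xi_{i+1}-\xi_i$ from $v_i$ to $v_{i+1}$, and leaves $1,\dots,n$, the leaf $a$ being attached to $v_i$ when $x_a=\xi_i$. A polynomial $f\in B$ corresponds to an orbit $Gz\simeq G/H$, and we assign to it the two $G$-trees
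\[
\coprod_{w\in Gz}T_{\re w}\simeq G\cdot_H T_{\re z},
\qquad
\coprod_{w\in Gz}T_{\im w}\simeq G\cdot_H T_{\im z}.
\]
These are free precisely when $f$ has no multiple roots.

\begin{example}
Let $n=3$ and let $f$ have roots $0,it,i$ with $0<t<1$. The second $G$-tree consists of six combs, and has two orbits of inner edges, of lengths $t$ and $1-t$. When $t$ reaches $0$ the first orbit is contracted, which is an inner face. The six combs are then identified in pairs, which is a quotient, and the result has the form $G\cdot_{\Sigma_2}T$.
\end{example}

\subsection{Cells and factors}

Partition $\C^n$ into cells according to the shapes of $T_{\re z}$ and $T_{\im z}$, remembering the names of the leaves but not the lengths. The group $G$ permutes these cells, and their images will be called the \textit{cells of $B$}.

Sort the real parts of the roots of $f$, and separately the imaginary parts. The differences of consecutive terms are $2n-2$ continuous functions $\ell_e\colon B\to[0,\infty)$, which we call \textit{gaps}. The nonzero gaps are the lengths of the inner edge orbits. We call $\min_a\re z_a+i\min_a\im z_a$ the \textit{corner} of $f$.

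The corner and the gaps identify the closure of a cell of $\C^n$ with $\C\times[0,\infty)^I$, where $I$ is the set of gaps that are nonzero on the cell. Since these coordinates are $G$-invariant, the closed cell embeds in $B$. Thus each closed cell of $B$ is a copy of $\C\times[0,\infty)^I$, whose faces are the cells obtained by setting some gaps to zero. In particular, $B$ is the product of $\C$ with the open cone on a finite regular CW complex.

We write $\Pos$ for the poset of cells of $B$, with an arrow $\sigma\to\rho$ when $\rho\subset\bar\sigma$. The cell $\{(X-c)^n\}$ is terminal.

\begin{definition}
For a nonempty set $D\subset\{1,\dots,n\}$, let
\[
Z_D=\{(f,g)\mid f\in B,\ g\text{ a monic factor of }f,\ \deg g\in D\}.
\]
We write $\F_D(\sigma)$ for the set of sheets of $Z_D\to B$ over the cell $\sigma$, and set $\Rt=\F_{\{1\}}$.
\end{definition}

To justify this, lift $\bar\sigma$ to $\C^n$, obtaining continuous roots $z_1,\dots,z_n$ on $\bar\sigma$. The factors of $f$ are the products $\prod_{a\in A}(X-z_a)$, and the equalities $z_a=z_b$ are the same at all points of $\sigma$. Hence $Z_D$ is a trivial finite covering over $\sigma$, and each sheet extends continuously over $\bar\sigma$. Restricting these extensions to faces makes $\F_D$ a functor from $\Pos$ to nonempty finite sets.

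\subsection{Sections and algorithms}

By a \textit{diagram} we mean a functor from $\Pos$ to spaces. Maps of diagrams are taken in the $\infty$-category of such functors, so that objectwise weak equivalences are invertible. Joins $Y*Y'$ and Postnikov truncations $Y_{\leq N}$ are formed objectwise. A point of the $m$-fold join $S^{*m}$ of a set $S$ consists of \textit{weights} $t_1,\dots,t_m\geq0$ with sum $1$ and an \textit{entry} in $S$ for each positive weight. For nonempty $S$ this space is $(m-2)$-connected.

A \textit{section} of $Y$ is a map to $Y$ from the terminal diagram. Any section is represented by a strictly natural family of maps $s_\sigma\colon|\Pos/\sigma|\to Y(\sigma)$ \cite[Ch. XI]{BK72}.

\begin{lemma}\label{ALG LEM}
Suppose that a compact set $K$ of inputs is covered by relatively open sets $U_1,\dots,U_m$, and that $\varphi_i\colon U_i\to\R^M$ are continuous maps with $\varphi_i(f)$ within $\varepsilon$ of a solution for $f$. Then some algorithm with $m-1$ branchings has error less than $2\varepsilon$ on $K$.
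\end{lemma}

\begin{proof}
Choose compact sets $K_i\subset U_i$ that cover $K$. By the Stone--Weierstrass theorem there are real polynomials $h_i$ that are positive on $K_i$ and negative on $K-U_i$. There are also polynomial maps $\psi_i$ at distance less than $\varepsilon$ from $\varphi_i$ on the compact sets $K\cap\{h_i\geq0\}\subset U_i$. Test $h_1\geq0,\dots,h_{m-1}\geq0$ in turn and return $\psi_i$ at the first success. If all tests fail then the input lies in $K_m$, and we return $\psi_m$.
\end{proof}

\begin{proposition}\label{SECTION PROP}
If $\F_D^{*m}$ has a section, then finding a monic factor with degree in $D$ has complexity at most $m-1$.
\end{proposition}

\begin{proof}
For $f$ in a cell $\sigma$ and $u\geq0$, let $\kappa_u(f)\in\bar\sigma$ have the same corner as $f$ and gaps $\max(\ell_e(f)-u,0)$. Fix $\delta>0$. As $u$ increases, the cells containing $\kappa_u(f)$ form a chain in $\Pos$. Let $\phi(f)\in|\Pos|$ be the point whose barycentric coordinate at $\rho$ is the proportion of $u\in[0,\delta]$ with $\kappa_u(f)\in\rho$. The maps $\kappa=\kappa_\delta$ and $\phi$ are continuous on each closed cell, hence on $B$. Writing $\rho(f)$ for the cell containing $\kappa(f)$, one has $\phi(f)\in|\Pos/\rho(f)|$.

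Given a section $s$, consider the point
\[
s_{\rho(f)}(\phi(f))\in\F_D(\rho(f))^{*m}.
\]
Its weights $t_i(f)$ are continuous in $f$, since they can be computed after mapping to the terminal cell. The open sets $U_i=\{t_i>0\}$ cover $B$. For $f\in U_i$ the $i$-th entry is a sheet over $\rho(f)$, and we let $g_i(f)$ be its value at $\kappa(f)$.

We check that $g_i$ is continuous. Let $f_\nu\to f$ in $U_i$. By splitting into subsequences we may assume that $\rho(f_\nu)=\rho$ is constant. Then there is an arrow $\rho\to\rho(f)$, and $\phi(f)\in|\Pos/\rho|$. For large $\nu$ the points $s_\rho(\phi(f_\nu))$ and $s_\rho(\phi(f))$ have the same $i$-th entry. The continuous extension of that sheet over $\bar\rho$ takes the value $g_i(f_\nu)$ at $\kappa(f_\nu)$ and, by naturality of $s$, the value $g_i(f)$ at $\kappa(f)$. Hence $g_i(f_\nu)\to g_i(f)$.

Finally, $g_i(f)$ is a factor of $\kappa(f)$, and $\kappa$ moves each root by at most $2n\delta$. So on a given compact set, and for small $\delta$, $g_i(f)$ is uniformly close to a factor of $f$ of the same degree. Lemma \ref{ALG LEM} now applies.
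\end{proof}

\section{Inner horns and obstruction groups}\label{HORN SEC}

The purpose of this section is to prove the following, where $\Lim^j$ denotes the derived functors of the limit over $\Pos$.

\begin{theorem}\label{VANISH THM}
Let $\Phi$ be any functor from nonempty finite sets to abelian groups. Then $\Lim^j(\Phi\circ\F_D)=0$ for $j\geq n$.
\end{theorem}

The proof is given at the end of \S\ref{FILT SEC}. We first record the consequence we need.

\begin{corollary}\label{OBSTR COR}
Let $m\geq3$ and $Y=\F_D^{*m}$. If $Y_{\leq N}$ has a section for some $N\geq n-2$, then so does $Y$.
\end{corollary}

\begin{proof}
The spaces $S^{*m}$ are simply connected, so $S\mapsto\pi_i(S^{*m})$ is a functor on nonempty finite sets with no need for base points. For a diagram of simply connected spaces, the obstruction to lifting a section of $Y_{\leq i-1}$ to $Y_{\leq i}$ lies in $\Lim^{i+1}\pi_iY$ (see \cite{DK84} or \cite[\S 7.2.2]{Lu09}). This group vanishes for $i>N$ by Theorem \ref{VANISH THM}. The successive lifts give a section of the homotopy limit of the tower, which is $Y$.
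\end{proof}

\subsection{Higher limits}

Orient the cells of $B$ and write $[\sigma:\rho]$ for the incidence numbers.

\begin{lemma}\label{CELL LEM}
For a functor $M\colon\Pos\to\mathsf{Ab}$, the groups $\Lim^jM$ are the cohomology of the complex
\[
C^j(M)=\bigoplus_{\operatorname{codim}\sigma=j}M(\sigma),
\]
whose differential has components $[\sigma:\rho]\,M(\sigma\to\rho)$.
\end{lemma}

\begin{proof}
One has $C^*(M)=\mathrm{Hom}(L_*,M)$ for a complex of projective functors
\[
L_j=\bigoplus_{\operatorname{codim}\sigma=j}\Z[\Pos(\sigma,-)].
\]
Let $\mathrm{St}(\rho)$ be the open star of $\rho$, i.e.\ the union of the cells whose closure contains $\rho$. Then $L_*(\rho)$ is the cellular complex computing the compactly supported cohomology $H_c^{2n-*}(\mathrm{St}(\rho))$.

Scaling the gaps that vanish on $\rho$ shows that $\mathrm{St}(\rho)$ is the product of $\rho$ with an open cone on a compact space. Hence $H^*_c(\mathrm{St}(\rho))\cong H^*(B,B-b)$ for $b\in\rho$. Since $B\cong\R^{2n}$, this is concentrated in degree $2n$, where it maps isomorphically to $H_c^{2n}(B)=\Z$. Thus $L_*$ is a projective resolution of the constant functor $\Z$.
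\end{proof}

Write $Z_D^{(d)}$ for the $d$-fold fiber power of $Z_D$ over $B$. Its cells over $\sigma$ are indexed by $\F_D(\sigma)^d$, and the closure of each maps homeomorphically to $\bar\sigma$. For any abelian group $\Gamma$, Lemma \ref{CELL LEM} therefore gives
\begin{equation}\label{BM EQ}
\Lim^j\left(\Gamma\otimes\Z[\F_D^d]\right)\cong H^{BM}_{2n-j}\left(Z_D^{(d)};\Gamma\right),
\end{equation}
where $H^{BM}$ is Borel--Moore homology.

\subsection{The horn filtration}\label{FILT SEC}

For a set $E$ of inner edges of a tree, the generalized inner horn $\Lambda^E$ of \cite[\S 6.2]{Pe18} omits exactly the faces obtained by contracting a subset of $E$. We need a metric version. If a forest has set of inner edges $I$, its edge lengths form the orthant $[0,\infty)^I$, and we let $\Lambda^E$ be the locus where some edge outside $E$ has length zero. Then
\begin{equation}\label{HORN EQ}
[0,\infty)^I-\Lambda^E=(0,\infty)^{I-E}\times[0,\infty)^E.
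\end{equation}
When $E\neq\emptyset$, the product of (\ref{HORN EQ}) with a Euclidean space is homeomorphic to a closed half-space, and so has no Borel--Moore homology. This fact resembles the statement that inner horn inclusions are anodyne.

\begin{proposition}\label{FILT PROP}
For all $d\geq1$ and $i\leq n$ one has $H_i^{BM}(Z_D^{(d)};\Z)=0$.
\end{proposition}

\begin{proof}
Consider a point $(f,g_1,\dots,g_d)$. List the roots $z_1,\dots,z_n$ of $f$ lexicographically, by real part and then by imaginary part. The set
\[
J=\{a\mid\re z_a<\re z_{a+1}\}\subset\{1,\dots,n-1\}
\]
cuts the list into $|J|+1$ \textit{columns}. For each $t$ there is a unique subset $A_t\subset\{1,\dots,n\}$ such that $g_t=\prod_{a\in A_t}(X-z_a)$ and $A_t$ meets each run of equal roots in an initial segment. This partitions $Z_D^{(d)}$ into pieces $Z(J,A)$, where $A=(A_1,\dots,A_d)$.

Order the pieces first by $|J|$ and then by $\|A\|=\sum_t\sum_{a\in A_t}a$, breaking ties arbitrarily. We claim that each initial union of pieces is closed. Indeed, let a sequence in $Z(J,A)$ converge to a point of $Z(J',A')$. Then $J'\subset J$. If $J'=J$, the lexicographic lists converge to that of the limit, and $A'_t$ is obtained from $A_t$ by moving elements to the start of their runs. So either $A'=A$ or $\|A'\|<\|A\|$, proving the claim. By the long exact sequence of a closed subspace, it now suffices to prove the vanishing for each piece.

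The indices in $I=\{1,\dots,n-1\}-J$ are the inner edges of a forest of combs, one for each column, where the edge $a$ has length $\im z_{a+1}-\im z_a\geq0$. Call $a\in I$ \textit{characteristic} if there is no $t$ with $a\notin A_t$ and $a+1\in A_t$, and let $E$ be the set of characteristic edges. The initial segment condition says precisely that every edge outside $E$ has positive length.

A point of $Z(J,A)$ is determined by these lengths, the increasing real parts of the columns, and the lowest imaginary part in each column. Lexicographic sorting is continuous when $J$ is fixed, so these coordinates give a homeomorphism
\[
Z(J,A)\cong\R^{2|J|+2}\times\left([0,\infty)^I-\Lambda^E\right).
\]
If $E\neq\emptyset$, this space has no Borel--Moore homology. If $E=\emptyset$, it is an open cell of dimension $2|J|+2+|I|=n+|J|+1>n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{VANISH THM}]
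For $\Phi(S)=\Z[S^d]$ the result is (\ref{BM EQ}) together with Proposition \ref{FILT PROP}. By Lemma \ref{CELL LEM} it extends to direct sums of such functors. A general $\Phi$ is a quotient of such a sum, by the Yoneda lemma. If $\Phi'$ denotes the kernel, then for $j\geq n$ the group $\Lim^j(\Phi\circ\F_D)$ injects into $\Lim^{j+1}(\Phi'\circ\F_D)$. All higher limits vanish above degree $2n$, so the result follows by descending induction on $j$.
\end{proof}

\section{Transfers beyond the stable range}\label{TRANSFER SEC}

Write $\Sph$ for the constant diagram of sphere spectra. We say that a diagram $\T$ \textit{admits a transfer} if the augmentation $\Sus\T\to\Sph$ has a right inverse in the $\infty$-category of diagrams of spectra.

\begin{theorem}\label{DOUBLE THM}
Suppose that $\T$ admits a transfer, and that $Y$ is a diagram of $c$-connected spaces, $c\geq1$. If there is a map $\T^{*k}\to Y$, then $Y_{\leq 2^kc}$ has a section.
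\end{theorem}

The proof consists of $k$ applications of the following lemma. We allow $V$ to be empty, in which case the conclusion is that $W$ has a section.

\begin{lemma}\label{STEP LEM}
Suppose that $\T$ admits a transfer, and that the values of $W$ are $c$-connected and have no homotopy above degree $2c$, where $c\geq1$. Then for any diagram $V$ and any map $V*\T\to W$, the restriction $V\to W$ factors up to homotopy through the terminal diagram.
\end{lemma}

\begin{proof}
For a diagram of spectra $M$ with a map $M\to\Sph$, let $j(M)$ be the homotopy pushout of
\[
\Sus V\longleftarrow\Sus V\wedge M\longrightarrow M,
\]
where both maps are induced by the augmentations. It lies under $\Sus V$ and over $\Sph$, functorially in $M\to\Sph$. One has $j(\Sph)\simeq\Sph$ and $j(\Sus\T)\simeq\Sus(V*\T)$. The transfer is a map $\Sph\to\Sus\T$ over $\Sph$. Applying $j$ to it shows that the map induced by $V\subset V*\T$ factors, over $\Sph$, as
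\begin{equation}\label{FACTOR EQ}
\Sus V\longrightarrow\Sph\longrightarrow\Sus(V*\T).
\end{equation}

For a space $U$, let $Q_1U$ be the homotopy fiber of $\Omega^\infty\Sus U\to\Omega^\infty\Sph$ over the unit. By (\ref{FACTOR EQ}), the map $Q_1V\to Q_1(V*\T)$ factors through the terminal diagram.

There is a natural map $U\to Q_1U$, which for pointed $U$ is equivalent to the stabilization $U\to\Omega^\infty\Sigma^\infty U$. By the Freudenthal suspension theorem it is an isomorphism on $\pi_i$ for $i\leq2c$ when $U$ is $c$-connected. Hence $W\to(Q_1W)_{\leq2c}$ is an equivalence. By naturality, the composite of this equivalence with $V\to W$ is
\[
V\to Q_1V\to Q_1(V*\T)\to Q_1W\to(Q_1W)_{\leq2c},
\]
which factors through the terminal diagram.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DOUBLE THM}]
We show by induction on $i=0,\dots,k$ that the composite
\[
\T^{*(k-i)}\subset\T^{*k}\to Y\to Y_{\leq2^ic}
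\]
factors up to homotopy through a section $s_i$ of $Y_{\leq2^ic}$. Here $\T^{*0}=\emptyset$. The case $i=0$ holds since $Y_{\leq c}$ is terminal.

Given $s_i$ with $i<k$, let $W$ be the homotopy pullback of $Y_{\leq2^{i+1}c}\to Y_{\leq2^ic}$ along $s_i$. Its values are $2^ic$-connected and have no homotopy above degree $2^{i+1}c$. The factorization through $s_i$ lifts the map $\T^{*(k-i)}\to Y_{\leq2^{i+1}c}$ to $W$. By Lemma \ref{STEP LEM}, the restriction of this lift to $V=\T^{*(k-i-1)}$ factors through a section of $W$. Composing that section with $W\to Y_{\leq2^{i+1}c}$ gives $s_{i+1}$.
\end{proof}

\section{The complexity of one complex root}\label{PROOF SEC}

Assume now that $n$ is not a prime power, so that $n\geq6$, and write $q=q(n)$. Let $D$ be the set of the numbers $q_p$ as $p$ ranges over all primes. Note that $1\in D$, because of the primes not dividing $n$, and that $\max D=q\leq n/2$. We set $\T=\F_D$.

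\subsection{Upper bounds}

\begin{lemma}\label{TRANSFER LEM}
The diagram $\T$ admits a transfer.
\end{lemma}

\begin{proof}
The map $(f,g)\mapsto(g,f/g)$ identifies $Z_D$ with $\coprod_{a\in D}\C^a\times\C^{n-a}$. So by (\ref{BM EQ}) the functors $\pi_t\Sus\T=\pi_t\Sph\otimes\Z[\T]$ have no higher limits. The homotopy limit spectral sequence, which converges since $\Pos$ is a finite poset, then shows that every element of $\Lim^0\Z[\T]$ is realized by a map $\Sph\to\Sus\T$.

For $a\in D$, the formal sums
\[
\sum_{|A|=a}\Big[\prod_{b\in A}(X-z_b)\Big]\in\Z[\T(\sigma)]
\]
are compatible with faces, and define an element of $\Lim^0\Z[\T]$ with augmentation $\binom na$. By Lucas' theorem $\binom n{q_p}$ is prime to $p$, so some integer combination of these elements has augmentation $1$. For the corresponding map, the composite $\Sph\to\Sus\T\to\Sph$ is an objectwise equivalence.
\end{proof}

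\begin{lemma}\label{COLOR LEM}
There is a map of diagrams $\T\to\Rt^{*q}$.
\end{lemma}

\begin{proof}
Let $\mathsf{E}$ be the poset of pairs $e=(\sigma,g)$ with $g\in\T(\sigma)$, with arrows induced by those of $\Pos$. Let $\mathsf{E}_\rho$ be the subposet of pairs with $\sigma\to\rho$. The natural map $|\mathsf{E}_\rho|\to\T(\rho)$ is a weak equivalence, since each fiber is the realization of a poset with a terminal object.

Given $e=(\sigma,g)$, let $c(e)\in\{1,\dots,q\}$ be the number of distinct real parts among the roots of $g$, and let $r(e)\in\Rt(\sigma)$ be the lexicographically least root of $g$. Both are well defined on the cell. If $e\to e'$ and $c(e)=c(e')$, then no two columns of $g$ merge, so $r(e)$ maps to $r(e')$.

Now send a vertex $e\in\mathsf{E}_\rho$ to the image of $r(e)$ in $\Rt(\rho)$, placed in the join factor numbered $c(e)$. Two vertices of a chain that land in the same join factor land on the same point. We thus obtain a simplicial map $|\mathsf{E}_\rho|\to\Rt(\rho)^{*q}$, natural in $\rho$.
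\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{MAIN THM}]
Suppose that integers $k\geq1$ and $m\geq3$ satisfy
\begin{equation}\label{NUM EQ}
m\geq kq,\qquad 2^k(m-2)\geq n-2.
\end{equation}
Taking joins in Lemma \ref{COLOR LEM} gives a map $\T^{*k}\to\Rt^{*kq}\subset\Rt^{*m}$. By Lemma \ref{TRANSFER LEM} and Theorem \ref{DOUBLE THM}, the diagram $(\Rt^{*m})_{\leq2^k(m-2)}$ has a section. By Corollary \ref{OBSTR COR} so does $\Rt^{*m}$, and Proposition \ref{SECTION PROP} yields $\tau_1(n)\leq m-1$.

One solution of (\ref{NUM EQ}) is $k=1$, $m=\lceil n/2\rceil+1$. Another is $k=\lceil\log_2(n/q)\rceil$, $m=kq+1$. Indeed, if $k=1$ then $n=2q$ and $2(m-2)=n-2$, while if $k\geq2$ then $2^k(m-2)\geq2^kq\geq n$.

For the ``further'' claim, let $m=\lceil\log_2n\rceil\geq3$ and apply Theorem \ref{DOUBLE THM} to the identity of $\T^{*m}$. Since $2^m(m-2)\geq n$, Corollary \ref{OBSTR COR} gives a section of $\T^{*m}$. The complexity is thus at most $m-1<\log_2n$.
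\end{proof}

\subsection{The lower bound and consequences}

The lower bound is that of (\ref{OLD EQ}), and we recall a proof for completeness. Write $F\subset\C^q$ for the space of $q$-tuples of distinct points. We use two facts from \cite{BZ14}. First, $F$ retracts $\Sigma_q$-equivariantly onto a compact subspace $F_0$. Second, as $q$ is a prime power, every $\Sigma_q$-map $F\to\R^q$ meets the diagonal line \cite[Thm. 1.2]{BZ14}.

\begin{proof}[Proof of the lower bound in Theorem \ref{MAIN THM}]
Let $K$ consist of the polynomials $f_z=\prod_a(X-z_a)^{n/q}$ for $z\in F_0$, and let $2\varepsilon$ be smaller than all distances $|z_a-z_b|$, $a\neq b$, on $F_0$. Suppose that an algorithm for $K$ and $\varepsilon$ has fewer than $q-1$ branchings, and hence fewer than $q$ leaves.

The $i$-th leaf computes a rational function $\varphi_i$. The subsets of $K$ where $\varphi_i$ is defined and at distance less than $\varepsilon$ from a root form an open cover. Choose a subordinate partition of unity $t_i$, and let $u_a(z)$ be the sum of the $t_i(f_z)$ over those $i$ with $|\varphi_i(f_z)-z_a|<\varepsilon$. Then $u\colon F_0\to\R^q$ is continuous and equivariant. Its coordinates add up to $1$ and at least one of them is zero, so it misses the diagonal. This is a contradiction.
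\end{proof}

\begin{proof}[Proof of Corollary \ref{MAIN COR}]
Part (i) follows from (\ref{OLD EQ}) and the bound $\lceil n/2\rceil$. The equivalence in (ii) holds since $\lceil\log_2x\rceil/x\to0$ as $x\to\infty$. For each $M$, the integers with $n/q(n)\leq M$ lie in finitely many dilates of the set of prime powers, and so have density zero. This gives the rest of (ii). In (iii) one has $q(n)\leq j$, and $j=O(\log n)$ by Chebyshev's estimate.
\end{proof}

\section{The real analogue}\label{REAL SEC}

We now prove Theorem \ref{REAL THM}. As before, we look for a section of a diagram of joins. Since only two open sets are allowed, the joins are now the complete bipartite graphs $S*S$, and the only obstructions concern paths.

\subsection{Filling horns of paths}

For a set $S$, let $\Pi(S)$ be the fundamental groupoid of the graph $S*S$, with objects the vertices in the first copy of $S$. It is functorial in $S$, and we compose paths from left to right. For $a,y,b\in S$, write $[a,y,b]$ for the path of length two from $a$ to $b$ through the vertex $y$ of the second copy. For a word $w=(w_1,\dots,w_k)$, let $\partial_jw$ be obtained by deleting both $w_j$ and $w_{j+1}$.

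\begin{lemma}\label{PATH LEM}
One can assign to all $a,b\in S$ and all words $w$ of odd length in $S$ a morphism $\gamma(a,b;w)\colon a\to b$ of $\Pi(S)$, naturally in $S$, so that:
\begin{itemize}
\item[(i)] $\gamma(a,b;w)\,\gamma(b,c;w)=\gamma(a,c;w)$;
\item[(ii)] $\gamma(a,b;w)=\gamma(a,b;\partial_jw)$ whenever $w_j=w_{j+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the length $k$, starting with $\gamma(a,b;y)=[a,y,b]$. Let $k\geq3$. Consider the set $S_k=\{x_0,x_1,\dots,x_k\}$ of $k+1$ distinct letters and the word $x=(x_1,\dots,x_k)$. For $1\leq j<k$, let $\mu_j\colon S_k\to S_k$ send $x_{j+1}$ to $x_j$ and fix all other letters. It is idempotent and fixes $x_0,x_1$, so it acts on morphisms $x_0\to x_1$. Set
\[
\alpha_j=\gamma(x_0,x_1;\partial_jx).
\]
Since $x_{j+1}$ does not occur in $\partial_jx$, one has $\mu_j\alpha_j=\alpha_j$. We seek $p\colon x_0\to x_1$ with $\mu_jp=\alpha_j$ for all $j$. Define
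\[
p_1=\alpha_1,\qquad p_j=p_{j-1}\,(\mu_jp_{j-1})^{-1}\,\alpha_j .
\]

We claim that $\mu_ip_j=\alpha_i$ for $i\leq j$, and argue by induction on $j$. The case $i=j$ follows from idempotence. For $i<j$, let $\theta=\mu_i\circ\mu_j$. This map identifies $x_i$ with $x_{i+1}$, and $x_j$ with $x_{j+1}$. In particular $\theta=\theta\circ\mu_i$, so that
\[
\theta p_{j-1}=\theta\alpha_i=\gamma(x_0,x_1;\partial_i\theta x),
\qquad
\mu_i\alpha_j=\theta\alpha_j=\gamma(x_0,x_1;\partial_j\theta x).
\]
These two morphisms agree. Indeed, if $j=i+1$ then the words $\partial_i\theta x$ and $\partial_j\theta x$ are equal. If $j>i+1$, they become equal after deleting a doubled letter from each, and (ii) applies in length $k-2$. Therefore
\[
\mu_ip_j=(\mu_ip_{j-1})\,(\theta p_{j-1})^{-1}\,(\mu_i\alpha_j)=\alpha_i,
\]
proving the claim. We take $p=p_{k-1}$.

For $a\in S$ and a word $w$ of length $k$, let $p(a;w)\colon a\to w_1$ be the image of $p$ under the substitution $x_0\mapsto a$, $x_i\mapsto w_i$. Define
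\[
\gamma(a,b;w)=p(a;w)\,p(b;w)^{-1}.
\]
Naturality and (i) are clear. If $w_j=w_{j+1}$, the substitution is unchanged by precomposition with $\mu_j$. Thus $p(a;w)$ is the image of $\alpha_j$, namely $\gamma(a,w_1;\partial_jw)$, and likewise for $b$. Now (ii) follows from (i) in length $k-2$.
\end{proof}

\begin{example}
For $k=3$ the construction gives
\[
p=[x_0,x_3,x_1]\,[x_0,x_2,x_1]^{-1}\,[x_0,x_1,x_1].
\]
Setting $x_2=x_1$ cancels the last two factors, and setting $x_3=x_2$ cancels the first two.
\end{example}

\subsection{Cubes of signs}

By a \textit{cube} we mean a product $F=\prod_{i\in\Z}F_i$ in which each $F_i$ is $\{-1\}$, $\{1\}$ or $[-1,1]$, with $F_i=\{-1\}$ for $i\ll0$ and $F_i=\{1\}$ for $i\gg0$.

Call $j\in\Z$ \textit{active} for $F$ unless $F_{j-1}$ and $F_j$ are the same one-point set. If $F_i=[-1,1]$ then both $i$ and $i+1$ are active, and we declare them equivalent. The classes of active integers under the resulting equivalence relation are the \textit{blocks} of $F$, and they form a nonempty finite set $S(F)$. If $F\subset F'$, each block of $F$ lies in a unique block of $F'$, so that $S(-)$ is a functor.

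\begin{proposition}\label{CUBE PROP}
There are continuous maps $s_F\colon F\to S(F)*S(F)$, natural with respect to inclusions of cubes.
\end{proposition}

\begin{proof}
We use induction on $\dim F$. At each stage, naturality prescribes $s_F$ on the boundary of $F$.

For a vertex $v$ the blocks are the places where the sign changes. Listed in increasing order they form a word $w(v)$ of odd length. Let $s_v$ be its first letter $a(v)$, taken in the first copy of $S(v)$. We keep the notation $w(v)$, $a(v)$ for the images in $S(F)$ when $v\in F$.

Let $F$ be an edge with endpoints $v,v'$ and $F_i=[-1,1]$. Passing from $v$ to $v'$ reverses whether $i$ and $i+1$ are active, and changes nothing else. As $i$ and $i+1$ form one block of $F$, the words $w(v)$ and $w(v')$ in $S(F)$ are either equal or differ by a doubled letter. By Lemma \ref{PATH LEM}(ii) they define the same function $\gamma(-,-;w)$, and the same is true of their images in any other set. Let $s_F$ be a path representing $\gamma(a(v),a(v');w(v))$.

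Let $F$ be a square with vertices $v_1,\dots,v_4$ in cyclic order. By the previous paragraph, the four words $w(v_t)$ define the same function $\gamma(-,-)$ on $S(F)$. By naturality, the boundary loop represents
\[
\gamma(a(v_1),a(v_2))\,\gamma(a(v_2),a(v_3))\,\gamma(a(v_3),a(v_4))\,\gamma(a(v_4),a(v_1)).
\]
This is the identity by Lemma \ref{PATH LEM}(i), so $s_F$ extends over the square. For $\dim F\geq3$ an extension exists because graphs have no higher homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{REAL THM}]
For a monic real polynomial $f$ of degree $n$, set
\[
v_i(f)=\int_{i\varepsilon}^{(i+1)\varepsilon}f\ \Big/\int_{i\varepsilon}^{(i+1)\varepsilon}|f|\ \in[-1,1],\qquad i\in\Z.
\]
This is continuous in $f$, and $|v_i(f)|<1$ iff $f$ changes sign in the interval of integration. Since $n$ is odd and roots are locally bounded, each $f$ has a neighborhood that $v=(v_i)$ maps into a single cube. Let $F(f)$ be the smallest cube containing $v(f)$.

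For a block $\beta$, write $I_\beta=[\varepsilon\min\beta,\varepsilon\max\beta]$. If $\beta$ is a block of $F(f)$, then every point of $I_\beta$ is within $\varepsilon$ of a real root of $f$. Indeed, if $\beta$ has more than one element, then $I_\beta$ is a union of intervals of length $\varepsilon$ in each of which $f$ changes sign. If $\beta=\{j\}$, then $f$ has opposite signs on the two sides of $j\varepsilon$, so $f(j\varepsilon)=0$.

For $t=1,2$, let $U_t$ be the set of $f$ for which $s_{F(f)}(v(f))$ has positive $t$-th weight, and let $\beta_t(f)\in S(F(f))$ be the corresponding entry. Then $U_1\cup U_2=\R^n$. We claim that each $f\in U_t$ has an open neighborhood $N_f\subset U_t$ such that
\begin{equation}\label{GROW EQ}
\beta_t(f)\subset\beta_t(f')\quad\text{for all }f'\in N_f.
\end{equation}
Indeed, for $f'$ near $f$ the cube $F'=F(f')$ contains $F(f)$ and is one of finitely many. By naturality, $s_{F'}(v(f))$ has positive $t$-th weight, and its $t$-th entry is the block containing $\beta_t(f)$. This is an open condition in $S(F')*S(F')$, so it also holds for $s_{F'}(v(f'))$ when $f'$ is close enough to $f$.

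In particular $U_t$ is open. Choose points $y_f\in I_{\beta_t(f)}$ and a partition of unity $(\lambda_f)$ on $U_t$ subordinate to $(N_f)$. The function
\[
\varphi_t(f')=\sum_f\lambda_f(f')\,y_f
\]
is continuous. By (\ref{GROW EQ}) and convexity its value lies in $I_{\beta_t(f')}$, and is hence within $\varepsilon$ of a real root of $f'$. This proves the first assertion, and Lemma \ref{ALG LEM} shows that the complexity is at most $1$.

It remains to recall why the complexity is not $0$ (cf.\ \cite{Va96}). Consider the polynomials
\[
(X^3-3X-c)(X^2+1)^{(n-3)/2},\qquad c\in[-3,3].
\]
An algorithm without branchings and with error less than $1/2$ would give a continuous function $\varphi(c)$ with $\varphi(-3)<-1$ and $\varphi(3)>1$. There would then be $c_0<c_1$ with $\varphi(c_0)=-1$ and $\varphi(c_1)=1$. But $X^3-3X$ is positive on $[-3/2,-1/2]$ and negative on $[1/2,3/2]$, which forces $c_0>0>c_1$. This contradiction finishes the proof.
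\end{proof}

\end{document}
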